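# A short proof of the spherical maximal theorem on nilpotent groups of step two

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives an elementary proof of $L^p$ inequalities for the maximal function over Korányi spheres. One argument covers the groups of type H and the free step-two groups $N_{v,2}$. It reproves the main theorem of Fischer's thesis [F1, Theorem 1 and Main Theorem 2.1] and extends it to the optimal range of $p$.

### Maximal functions

Stein's theorem for Euclidean spheres [St] was carried over to the Korányi spheres of the Heisenberg groups by Cowling [C]. Schmidt [Sc] treated hypersurfaces with non-vanishing rotational curvature, which gives the optimal range on groups of type H; see the account in [F2].

On $N_{v,2}$ this curvature vanishes along the equator. Fischer [F1, F2] obtained a partial range there from analytic interpolation and square functions. She estimated the square functions by means of the Plancherel formula and the bounded spherical functions, which she had to construct first. She notes in [F2] that her range is probably not sharp.

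For horizontal spheres, optimal results on Métivier groups and on general step-two groups are due to Müller and Seeger [MS] and to Ryu and Seeger [RS]. Both papers use Fourier integral operators. Slicing a Korányi sphere, in the spirit of [GS], reduces non-optimal estimates to these theorems or to Stein's, but leaves the difficulty inside the theorem quoted.

**Our results.** We prove boundedness for $p>d/(d-1)$ on every step-two group of topological dimension $d\geq5$. For $N_{v,2}$ this range appears to be new. The proof uses no representations, special functions or Fourier integral operators, and no earlier spherical maximal theorem. Apart from measure theory, it needs only Fourier inversion on $\mathbb R$, the Hardy–Littlewood theorem on $\mathbb R$, and Riesz–Thorin interpolation.

Fourier inversion in the fourth power of the radius replaces the sphere by the kernels $e^{i\lambda|X|^4}e^{i\lambda|Z|^2}$. Each is the convolution of a horizontal factor and a central factor. Each factor is estimated by integrating by parts in a direction along which the bracket term is constant. The equator needs no special treatment.

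Several of the devices are borrowed.

- The inversion in a power of the radius is Magyar's, for spheres in $\mathbb Z^n$ [M]. It is close to the Mellin transform method of Cowling and Mauceri [C, CM].
- The dyadic decomposition at the poles follows Iosevich [I] and, for Korányi spheres, Srivastava [Sr].
- Lemma 2.3 is a form of Hörmander's $T^*T$ argument [H]. Convexity and skew-symmetry are also used together in the curvature computations of [MS, RS].
- Lemma 2.4 is a standard almost orthogonality argument; compare [MS] and [RS, §4].

We prove each of these steps in the form needed.

### Presentation of this note and of the results

**Organisation.** Section 1 fixes the notation. Section 2 proves the maximal inequality for continuous functions with compact support. Section 3 shows that the range is optimal, and the appendix passes to arbitrary $f\in L^p$.

**Statement of the results.** Let $\mathcal V$ and $\mathcal Z$ be Euclidean spaces of dimensions $v,z\geq1$. Let $[\,\cdot\,,\cdot\,]:\mathcal V\times\mathcal V\to\mathcal Z$ be bilinear and antisymmetric, with $|[X,X']|\leq\kappa|X||X'|$. The group $N$ is $\mathcal V\oplus\mathcal Z$ with the product
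$$(X,Z)(X',Z')=\big(X+X',\,Z+Z'+\tfrac12[X,X']\big).$$
Lebesgue measure $dn$ is invariant on both sides. The dilations, the Korányi norm and the two dimensions are
$$r.(X,Z)=(rX,r^2Z),\qquad |(X,Z)|=(|X|^4+|Z|^2)^{1/4},\qquad d=v+z,\qquad Q=v+2z .$$
Let $\mu$ be the measure on $S_1=\{|n|=1\}$ defined by polar coordinates [FS, Proposition 1.15]:
$$\int_N f(n)\,dn=\int_0^\infty\!\!\int_{S_1}f(r.y)\,d\mu(y)\,r^{Q-1}dr. \tag{1}$$
The spherical maximal function is
$$\mathcal Af(n)=\sup_{r>0}\Big|\int_{S_1}f\big(n\,(r.y)^{-1}\big)\,d\mu(y)\Big| .$$

**Main Theorem ($L^p$ inequality for $\mathcal A$).** *Let $d\geq5$ and $d/(d-1)<p\leq\infty$. Then*
$$\|\mathcal Af\|_p\leq C\|f\|_p\qquad\text{for all } f\in L^p(N),$$
*where $C$ depends only on $v,z,\kappa,p$.*

**Corollary (Fischer's theorem).** *Let $N$ be of type H or equal to $N_{v,2}$. Then $\mathcal A$ is bounded on $L^p$, with a constant depending only on $v,z,p$, in each of the following cases:*

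- *$v\geq4$ and $2\leq p\leq\infty$;*
- *$v>4$, $N$ is of type H, and $(v-2)/(v-3)<p\leq\infty$;*
- *$v>4$, $N=N_{v,2}$, and $2h_0/(2h_0-1)<p\leq\infty$, where $h_0=\min(v+1,\lfloor (z-1)/4\rfloor)$.*

Indeed, both classes admit $\kappa=1$ (see §1.1), and $v\geq4$ gives $d\geq5$. The function $x/(x-1)$ decreases for $x>1$, and $d$ exceeds each of $2$, $v-2$ and $2h_0$.

## 1. Generalities

### 1.1. Groups and convolutions

On a group of type H one has $\langle Z,[X,X']\rangle=\langle J(Z)X,X'\rangle$ with $|J(Z)X|=|Z||X|$. On $N_{v,2}$ one has $\mathcal Z=\Lambda^2\mathcal V$ and $|[X,X']|^2=|X|^2|X'|^2-\langle X,X'\rangle^2$. So $\kappa=1$ is admissible in both cases. We use nothing else about these groups.

We regard $\mathcal V$ and $\mathcal Z$ as subsets of $N$; for a vector of either space, $|\cdot|$ is its Euclidean norm. For a finite complex measure $\nu$, define
$$f*\nu(n)=\int f(ny^{-1})\,d\nu(y),\qquad \int g\,d\nu_r=\int g(r.y)\,d\nu(y).$$
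Thus $\mathcal Af=\sup_r|f*\mu_r|$. An integrable function $K$ is identified with the measure $K\,dn$, and its *lacunary maximal function* is
$$\mathcal L(K)f=\sup_{k\in\mathbb Z}|f*K_{2^k}| .$$

We write $\|\nu\|_{\rm op}$ for the norm of $f\mapsto f*\nu$ on $L^2(N)$. It is at most the total variation of $\nu$, and it is submultiplicative under convolution. Since dilations are automorphisms, $\|\nu_r\|_{\rm op}=\|\nu\|_{\rm op}$.

Put $\langle\lambda\rangle=1+|\lambda|$. Constants $C$ may depend on $v,z,\kappa$ and on the exponents, but not on the parameters $\lambda$ and $j$ used below.

### 1.2. Standard maximal functions

The following lemma is the classical method of rotations.

**Lemma 1.1.** *Let $\rho>0$. Suppose that $|K|\leq1$ and that $K$ is supported in $\{|X|\leq2\rho,\ |Z|\leq2\}$. Then, for $1<q<\infty$ and $f\in C_c(N)$,*
$$\|\mathcal L(K)f\|_q\leq C\rho^v\|f\|_q ,$$
*with $C$ independent of $K$ and $\rho$.*

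*Proof.* Let $E$ be $\mathcal V$ or $\mathcal Z$, and let $\omega\in E$ be a unit vector. For a Borel function $f$, put
$$\mathcal M_Ef(n)=\sup_{r>0}\frac1{r^{\dim E}}\int_{Y\in E,\,|Y|\leq r}|f(nY)|\,dY,\qquad \mathcal M_\omega f(n)=\sup_{r>0}\frac1r\int_0^r|f(n\,(s\omega))|\,ds .$$
The map $(y,t)\mapsto y\,(t\omega)$ is a bijection from $\omega^\perp\times\mathbb R$ onto $N$. It preserves measure, being the map $y+t\omega$ followed by a shear in the central variable. In these coordinates $\mathcal M_\omega$ is the one-sided Hardy–Littlewood operator in $t$. It is therefore bounded on $L^q(N)$, uniformly in $\omega$.

Polar coordinates in $E$ give $\mathcal M_Ef\leq\int_{|\omega|=1}\mathcal M_\omega f\,d\omega$, so $\mathcal M_E$ is bounded on $L^q(N)$ too. Finally, integrating first in $X$ and then in $Z$ gives $|f*K_r|\leq2^d\rho^v\mathcal M_{\mathcal Z}\mathcal M_{\mathcal V}f$ for every $r>0$. $\square$

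## 2. Spherical maximal function

Throughout this section $d\geq5$ and $f\in C_c(N)$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
$$a(X,Z)=\chi(|X|)\chi(|Z|),\qquad \beta(X)=\chi(|X|)-\chi(2|X|).$$
Then $a=1$ on $\{|n|\leq1\}$, $|\beta|\leq1$, and $\beta$ is supported in $\{\frac12\leq|X|\leq2\}$. For $\lambda\in\mathbb R$ and integers $j\geq0$, define
$$K^{\lambda,j}(X,Z)=e^{i\lambda|X|^4}\beta(2^jX)\;e^{i\lambda|Z|^2}\chi(|Z|).$$
The sum over $j$ telescopes. For $n=(X,Z)$ with $X\neq0$ we have, with bounded partial sums,
$$\sum_{j\geq0}K^{\lambda,j}(n)=e^{i\lambda|n|^4}a(n). \tag{2}$$

The Main Theorem rests on two propositions.

**Proposition 2.1 ($\mathcal A$ and $\mathcal L$).** *At every point of $N$,*
$$\mathcal Af\leq C\sum_{j\geq0}\int_{\mathbb R}\mathcal L(K^{\lambda,j})f\;d\lambda .$$

**Proposition 2.2 (Norms of $\mathcal L$).** *For $1<q<\infty$ and $\gamma<d/2$,*

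*a)* $\ \|\mathcal L(K^{\lambda,j})f\|_q\leq C\,2^{-jv}\|f\|_q$,

*b)* $\ \|\mathcal L(K^{\lambda,j})f\|_2\leq C\,2^{jv}\langle\lambda\rangle^{-\gamma}\|f\|_2$.

### 2.1. Proof of the Main Theorem

Assume the two propositions for now. Suppose first that $d/(d-1)<p<2$, so that the conjugate exponent satisfies $p'<d$. Since $d\geq5$, we can choose $\theta$, and then $\gamma$, with
$$\frac2d<\theta<\min\Big(\frac12,\frac2{p'}\Big),\qquad \frac1\theta<\gamma<\frac d2 .$$
We have $0<1/p-\theta/2<1-\theta$. Hence the equation $1/p=(1-\theta)/q+\theta/2$ defines an exponent $q\in(1,\infty)$.

Let $k:N\to\mathbb Z$ be measurable and take finitely many values. The linear operator sending $f$ to the function $n\mapsto f*(K^{\lambda,j})_{2^{k(n)}}(n)$ satisfies both bounds of Proposition 2.2. Apply the Riesz–Thorin theorem to it. Given $f$, choose $k(n)$ to maximise the modulus among $|k|\leq R$, and let $R\to\infty$. This gives
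$$\|\mathcal L(K^{\lambda,j})f\|_p\leq C\,2^{-jv(1-2\theta)}\langle\lambda\rangle^{-\gamma\theta}\|f\|_p .$$
The right side is summable in $j$ because $\theta<1/2$, and integrable in $\lambda$ because $\gamma\theta>1$. Proposition 2.1 and Minkowski's inequality now give $\|\mathcal Af\|_p\leq C\|f\|_p$.

For $2\leq p<\infty$, fix $p_0\in(d/(d-1),2)$ and put $s=p/p_0$. Hölder's inequality gives $(\mathcal Af)^s\leq C\mathcal A(|f|^s)$, and we apply the $L^{p_0}$ bound to $|f|^s$. The case $p=\infty$ holds because $\mu$ is finite. The appendix extends these inequalities from $C_c(N)$ to $L^p(N)$. $\square$

### 2.2. Control of $\mathcal A$ by lacunary maximal functions

*Proof of Proposition 2.1.* Fix $n\in N$ and $r>0$. Write $r=2^k\rho$ with $k\in\mathbb Z$ and $\frac12<\rho\leq1$. Put $F(y)=f(n\,(2^k.y)^{-1})\,a(y)$, and
$$g(s)=\tfrac14\,s^{Q/4-1}\int_{S_1}F(s^{1/4}.y)\,d\mu(y)\quad(s>0),\qquad g(s)=0\quad(s\leq0).$$
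Since $Q>4$, the function $g$ is continuous on $\mathbb R$, and it has compact support. By (1) and (2),
$$\widehat g(\lambda):=\int e^{i\lambda s}g(s)\,ds=\int_Ne^{i\lambda|y|^4}F(y)\,dy=\sum_{j\geq0}f*(K^{\lambda,j})_{2^k}(n).$$
Since $a=1$ on the sphere of radius $\rho$, Fourier inversion gives
$$\tfrac14\rho^{Q-4}\,|f*\mu_r(n)|=|g(\rho^4)|\leq\frac1{2\pi}\int|\widehat g(\lambda)|\,d\lambda\leq\frac1{2\pi}\sum_{j\geq0}\int\mathcal L(K^{\lambda,j})f(n)\,d\lambda .$$
(The first inequality is trivial if $\widehat g\notin L^1$.) As $\rho>1/2$, taking the supremum over $r$ proves the proposition. $\square$

### 2.3. Control of the lacunary maximal functions

We need two lemmas, which are proved in §2.4. The first treats a single scale, and the second passes to all dyadic scales.

**Lemma 2.3 (Convex phases).** *Let $E$ be $\mathcal V$ or $\mathcal Z$, and let $m=\dim E$. Let $\Phi\in C^\infty(E)$ and $b\in C_c^\infty(E)$ be real valued, with*
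$$\langle\nabla\Phi(X)-\nabla\Phi(Y),X-Y\rangle\geq|X-Y|^2\qquad\text{for } X,Y\in\operatorname{supp}b. \tag{3}$$
*Then the measure $\nu=e^{i\lambda\Phi(Y)}b(Y)\,dY$, carried by $E\subset N$, satisfies*
$$\|\nu\|_{\rm op}\leq C(\Phi,b)\,\langle\lambda\rangle^{-m/2}.$$

**Lemma 2.4 (Dyadic scales).** *Let $K\in C^1(N)$ be supported in $D=\{|X|\leq2,\ |Z|\leq2\}$. Put $A=\|K\|_{\rm op}$ and $B=\|K\|_\infty+\|\nabla K\|_\infty$, where $\nabla$ is the Euclidean gradient. Then, for $0<\varepsilon<1$,*
$$\|\mathcal L(K)f\|_2\leq C_\varepsilon\,A^{1-\varepsilon}B^\varepsilon\|f\|_2 .$$

*Proof of Proposition 2.2.* Part a) is Lemma 1.1 with $\rho=2^{-j}$.

For b), consider the measures
$$\sigma^\lambda=e^{i\lambda|X|^4}\beta(X)\,dX\ \text{ on }\mathcal V,\qquad \tau^\lambda=e^{i\lambda|Z|^2}\chi(|Z|)\,dZ\ \text{ on }\mathcal Z .$$
Condition (3) is clear for the phase $|Z|^2$. For the phase $|X|^4$, its left side equals
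$$2(|X|^2+|Y|^2)|X-Y|^2+2(|X|^2-|Y|^2)^2,$$
which is at least $|X-Y|^2$ when $|X|,|Y|\geq\frac12$. So Lemma 2.3 applies to both measures.

Since $(X,0)(0,Z)=(X,Z)$, rescaling $X$ gives
$$K^{\lambda,j}=2^{-jv}\big(\sigma^{2^{-4j}\lambda}\big)_{2^{-j}}*\tau^\lambda .$$
Using $\langle2^{-4j}\lambda\rangle\geq2^{-4j}\langle\lambda\rangle$, we obtain
$$A=\|K^{\lambda,j}\|_{\rm op}\leq C\,2^{-jv}\langle2^{-4j}\lambda\rangle^{-v/2}\langle\lambda\rangle^{-z/2}\leq C\,2^{jv}\langle\lambda\rangle^{-d/2}.$$
Differentiating $K^{\lambda,j}$ gives $B\leq C\,2^j\langle\lambda\rangle\leq C\,2^{jv}\langle\lambda\rangle$. Part b) follows from Lemma 2.4, with $\varepsilon$ so small that $(1-\varepsilon)d/2-\varepsilon\geq\gamma$. $\square$

### 2.4. Proof of the technical lemmas

*Proof of Lemma 2.3.* Put $G(y)=\int_Nf(ny)\overline{f(n)}\,dn$, so that $|G|\leq\|f\|_2^2$. Expanding the square and using the invariance of $dn$,
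$$\|f*\nu\|_2^2=\int_E\int_E G(YX^{-1})\,e^{i\lambda(\Phi(X)-\Phi(Y))}\,b(X)b(Y)\,dX\,dY .$$
Substitute $X=Y+U$. For $U\neq0$, put $\omega=U/|U|$ and write $Y=Y'+s\omega$ with $Y'\perp\omega$. Since $[\omega,U]=0$,
$$YX^{-1}=-U-\tfrac12[Y,U]=-U-\tfrac12[Y',U],$$
the brackets being zero when $E=\mathcal Z$. *This point does not depend on $s$.* We may therefore take $G$ outside the integral in $s$:
$$\|f*\nu\|_2^2\leq\|f\|_2^2\int_E\int_{E\cap\omega^\perp}\Big|\int_{\mathbb R}e^{i\lambda|U|\psi(s)}c(s)\,ds\Big|\,dY'\,dU, \tag{4}$$
where
$$c(s)=b(Y+U)b(Y),\qquad \psi(s)=\frac{\Phi(Y+U)-\Phi(Y)}{|U|}=\int_0^1\langle\nabla\Phi(Y+tU),\omega\rangle\,dt .$$

The amplitude $c$ vanishes unless $(s,Y',U)$ lies in a fixed bounded set. On that set, each $s$-derivative of $c$ and of $\psi$ is bounded uniformly in $Y'$ and $U$. On the support of $c$, condition (3) gives
$$\psi'(s)=|U|^{-2}\langle\nabla\Phi(Y+U)-\nabla\Phi(Y),U\rangle\geq1 .$$
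Hence the innermost integral in (4) has modulus at most $C(1+|\lambda||U|)^{-m-1}$. This is trivial when $|\lambda||U|\leq1$, and follows from $m+1$ integrations by parts otherwise. Integrating over the bounded set of $Y'$ and $U$ gives $\|f*\nu\|_2^2\leq C\langle\lambda\rangle^{-m}\|f\|_2^2$. $\square$

*Proof of Lemma 2.4.* We first remove the mean $c=\int K$. As $r\to0$, $f*K_r$ tends to $cf$ in $L^2$, so $|c|\leq A$. Also $A\leq\|K\|_1\leq CB$. Put $\varphi=a/\int a$ and $H=K-c\varphi$. Then $H$ is supported in $D$, and
$$\int H=0,\qquad\|H\|_{\rm op}\leq2A,\qquad\|H\|_\infty+\|\nabla H\|_\infty\leq CB .$$
Lemma 1.1 gives $\|\mathcal L(c\varphi)f\|_2\leq CA\|f\|_2\leq CA^{1-\varepsilon}B^\varepsilon\|f\|_2$. It remains to treat $H$.

Let $T_kf=f*H_{2^k}$ and $H^*(n)=\overline{H(n^{-1})}$. For $k\leq l$, put $r=2^{k-l}\leq1$. The convolution kernel of $T_lT_k^*$ is a dilate of
$$(H^*)_r*H(n)=\int_D H^*(y)\,\big[H((r.y)^{-1}n)-H(n)\big]\,dy ,$$
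where we used $\int H^*=0$. This function is supported in the bounded set $D\cdot D$. For $n\in D\cdot D$ and $y\in D$, the group law shows that the Euclidean distance from $(r.y)^{-1}n$ to $n$ is at most $Cr$. Therefore $\|(H^*)_r*H\|_1\leq CB^2r$. Taking adjoints covers the case $k>l$, so for all $k,l$,
$$\|T_lT_k^*\|\leq C\min\big(A^2,\,B^22^{-|k-l|}\big)\leq C\,(A^{1-\varepsilon}B^\varepsilon)^2\,2^{-\varepsilon|k-l|}.$$
For any finite family $g_k\in L^2$, it follows that
$$\Big\|\sum_kT_k^*g_k\Big\|_2^2=\sum_{k,l}\langle T_lT_k^*g_k,g_l\rangle\leq C_\varepsilon(A^{1-\varepsilon}B^\varepsilon)^2\sum_k\|g_k\|_2^2 .$$
By duality,
$$\|\mathcal L(H)f\|_2^2\leq\sum_k\|T_kf\|_2^2\leq C_\varepsilon(A^{1-\varepsilon}B^\varepsilon)^2\|f\|_2^2 .\qquad\square$$

## 3. Remarks

**Optimality.** Stein's example [St] applies unchanged. Let $|\cdot|_e$ be the Euclidean norm of $\mathcal V\oplus\mathcal Z$. Set
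$$f(n)=\frac{|n|_e^{1-d}}{\log(1/|n|_e)}\quad\text{for }0<|n|_e<\tfrac12,\qquad f(n)=0\quad\text{otherwise}.$$
Then $f\in L^p$ for $1\leq p\leq d/(d-1)$.

The sphere $S_1$ is a regular level set of the polynomial $|n|^4$. By the coarea formula, $\mu$ has a continuous positive density with respect to surface measure. For $n\neq0$ and $r=|n|$, the diffeomorphism $y\mapsto n\,(r.y)^{-1}$ maps $S_1$ onto a smooth hypersurface through the origin, on which $f$ is not integrable. Thus $\mathcal Af(n)=\infty$ for every $n\neq0$, and the range in the Main Theorem cannot be enlarged.

**The free groups.** On $N_{v,2}$ we have $d=v(v+1)/2$. So for every $v\geq3$, the operator $\mathcal A$ is bounded on $L^p(N_{v,2})$ exactly when
$$p>\frac{v(v+1)}{v(v+1)-2}.$$

## Appendix. Passage from $C_c$ to $L^p$

Let $d/(d-1)<p<\infty$. A lower semicontinuous function $h\geq0$ is an increasing limit of non-negative functions in $C_c(N)$. By monotone convergence, $\mathcal Ah$ is measurable and $\|\mathcal Ah\|_p\leq C\|h\|_p$.

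Now let $f\in L^p$ be a Borel function, and choose $g_i\in C_c(N)$ with $\|f-g_i\|_p<2^{-i}$. By the Vitali–Carathéodory theorem, a non-negative integrable function has lower semicontinuous majorants whose integrals are arbitrarily close to its own. Applied to $|f-g_i|^p$, this gives lower semicontinuous functions $h_i\geq|f-g_i|$ with $\|h_i\|_p<2^{-i}$.

Since $\sum_i\|\mathcal Ah_i\|_p<\infty$, we have $\mathcal Ah_i(n)\to0$ for almost every $n$. At such a point all spherical integrals of $f$ converge absolutely, and
$$|\mathcal Af(n)-\mathcal Ag_i(n)|\leq\mathcal Ah_i(n)\to0 .$$
So $\mathcal Af$ is measurable, and Fatou's lemma gives $\|\mathcal Af\|_p\leq C\|f\|_p$.

In particular, $\mathcal Af=0$ almost everywhere whenever $f=0$ almost everywhere. Hence $\mathcal Af$ is independent, up to a null set, of the Borel representative of $f$. Choosing a representative bounded by $\|f\|_\infty$ settles the case $p=\infty$.
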